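\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cato}{\operatorname{CAT}(0)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\Large CAT(0) mapping tori from cyclic amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyman proved that a polynomially growing automorphism has a power whose mapping torus acts geometrically on a CAT(0) $2$-complex, provided it is a symmetric or palindromic automorphism of a free group, or an automorphism of a free product of copies of a finite group. We give a short proof that treats the three cases together and shows that no power is needed. The mapping torus is an amalgam over $\Z$ of two smaller groups of the same kind. We construct this splitting directly, without relative train track maps.
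\end{abstract}

In the free group $F_4=\langle a,b,c,d\rangle$, put $u=ab$ and $v=cd$, and consider the automorphism
\[
\Xi\colon\quad a\mapsto uau^{-1},\quad b\mapsto ubu^{-1},\quad c\mapsto vcv^{-1},\quad d\mapsto vdv^{-1}.
\]
Its mapping torus $F_4\rtimes_\Xi\langle t\rangle$ is the amalgam of $\langle a,b,t\rangle$ and $\langle c,d,t\rangle$ over $\langle t\rangle$. Each of these two groups is isomorphic to $F_2\times\Z$, and so acts on the product of a tree and a line. Rescale one of the two spaces so that $t$ has the same translation length in both, and join copies of them by flat strips. The result is a $\cato$ $2$-complex on which the mapping torus acts geometrically.

We show that this argument, applied inductively, proves the theorems of Lyman \cite{Lym23} in a stronger form.

\begin{THM}\label{symmetric}
The mapping torus of a polynomially growing symmetric automorphism of $F_n$ acts geometrically on a $\cato$ $2$-complex.
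\end{THM}

\begin{COR}\label{palindromic}
The mapping torus of a polynomially growing palindromic automorphism of $F_n$ acts geometrically on a $\cato$ $2$-complex.
\end{COR}

An automorphism of $F_n=\langle x_1,\dots,x_n\rangle$ is \emph{symmetric} if it sends each $x_i$ to a conjugate of some $x_j$. It is \emph{palindromic} if it sends each $x_i$ to a word that is unchanged when read backwards. In a finitely generated group, let $\|g\|$ be the least word length of a conjugate of $g$. We call $\Phi$ \emph{polynomially growing} if, for each $g$, the sequence $\|\Phi^k(g)\|$ is bounded by a polynomial in $k$. This follows from the condition used in \cite{Lym23}, which bounds the word length of $\Phi^k(g)$ itself. A \emph{$2$-complex} is a locally finite piecewise Euclidean complex of dimension at most two, and actions on it are cellular.

Both statements come from the next one.

\begin{THM}\label{main}
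Let $W=A_1*\dots*A_n$, where each $A_i$ is a nontrivial finite group or is infinite cyclic. Let $\Phi$ be a polynomially growing automorphism of $W$ that permutes the conjugacy classes of the subgroups $A_i$. Then $W\rtimes_\Phi\Z$ acts geometrically on a $\cato$ $2$-complex.
\end{THM}

If all the $A_i$ are finite, their conjugates are the maximal finite subgroups of $W$, so every automorphism permutes their conjugacy classes. Lyman proves Theorem~\ref{symmetric} and Corollary~\ref{palindromic} for a power $\Phi^k$ with $k<n!$, and for $\Phi$ itself when it is upper triangular. Theorem~\ref{main} is proved there for some power of $\Phi$, when the $A_i$ are copies of one finite group. We obtain $k=1$ in every case, which meets the bound $k<n!$ in every rank $n\ge2$. We also allow different finite factors, as Lyman suggested might be possible.

Polynomial growth alone does not suffice for such a theorem. Gersten \cite{Ger94} found a linearly growing automorphism of $F_3$ whose mapping torus is not $\cato$, and Delage \cite{Del26} has found others. These groups are HNN extensions over $\Z$ in which the two ends of the edge group cannot be given the same translation length. Lyman, following Samuelson \cite{Sam06}, also builds the mapping torus by HNN extensions. That proof uses relative train track maps on graphs of groups to seek a triangular form for a power of $\Phi$. For finite factors, it then works in a free-by-cyclic subgroup of finite index and matches translation lengths using a finite group of isometries, which must be extended at each stage.

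Our proof uses only actions on trees in which every $A_i$ fixes a vertex. Since these subgroups generate $W$, the quotient graph is a tree, and only amalgams occur. In an amalgam, translation lengths are matched by rescaling. The induction therefore needs no information about the complexes already built.

The existence of invariant splittings for polynomially growing automorphisms is known. For free groups it goes back to Bestvina and Handel \cite{BH92}; see Levitt \cite[Definition~1.1]{Lev09} and Mutanguha \cite[Theorem~2.2]{Mut24}. Train track theory for free products is developed in \cite{CT94,FM15,Lym22}. Closest to our induction is that of Andrew, Guerch, Hughes and Kudlinska \cite[\S2.2 and Theorem~3.1]{AGHK}, who split a power of the automorphism in order to study homology growth. We quote none of these results. We prove the splitting we need by a short version of Bestvina and Handel's minimization argument, which rests on Stallings folds \cite{Sta83}. The only outside inputs are Bass--Serre theory, the Perron--Frobenius theorem and a standard gluing theorem.

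Section~\ref{examples} recalls the gluing theorem and discusses two examples, which the proof does not use. Section~\ref{proof} contains the proof.

\section{Two Examples and the Construction}\label{examples}

\subsection{An Automorphism with No Triangular Power}

The automorphism $\Xi$ explains why we do not look for a triangular form. Suppose that some automorphism in the outer class of $\Xi^m$, $m\ge1$, is upper triangular. This means that $F_4=B_1*\dots*B_4$, with the $B_i$ conjugate to the cyclic groups on the four letters, and that the automorphism conjugates each $B_i$ by an element of $B_1*\dots*B_{i-1}$. Then $\Xi^m$ preserves translation lengths in the Bass--Serre tree of $(B_1*B_2*B_3)*B_4$.

By symmetry we may assume that $B_4$ is conjugate to $\langle c\rangle$ or $\langle d\rangle$. Abelianizing shows that $v$ is hyperbolic in this tree. If $a$ and $c$ fix the vertices $\alpha$ and $\gamma$, the translation length of $\Xi^k(ac)$ is twice the distance from $u^k\alpha$ to $v^k\gamma$. This can stay bounded along multiples of $m$ only if $u$ is hyperbolic and the axes of $u$ and $v$ share a ray. But then $[u,v]\ne1$ would fix an edge. Thus the triangularization lemma in Section~2 of the arXiv version of \cite{Lym23} fails as stated for $\Xi$, although the theorems of that paper hold.

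\subsection{The Gluing Construction}

\begin{thm}[Bridson--Haefliger {\cite[Theorem II.11.18]{BH99}}]\label{gluing}
If $G_1$ and $G_2$ act geometrically on $\cato$ $2$-complexes, then so does every amalgam $G_1*_{\Z}G_2$.
\end{thm}

The cited theorem says that $G_1*_HG_2$ acts geometrically on a $\cato$ space whenever $G_1$, $G_2$ and $H$ act geometrically on complete $\cato$ spaces $X_1$, $X_2$ and $Y$, and there are $H$-equivariant isometric embeddings $Y\to X_i$. The new space is made of copies of $X_1$, $X_2$ and $Y\times[0,1]$, arranged along the Bass--Serre tree.

When $H=\Z$, a generator has an axis in each $X_i$ \cite[Proposition II.6.10]{BH99}. Rescale $X_2$ so that the two translation lengths agree, and take $Y=\R$. Each axis is piecewise linear, and its $G_i$-translates form a locally finite family. After an equivariant subdivision they are subcomplexes, so attaching the strips $\R\times[0,1]$ gives a $2$-complex.

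\subsection{A Palindromic Example}

Consider $x_1\mapsto x_1$, $x_2\mapsto x_1x_2x_1$, $x_3\mapsto x_2x_3x_2$, the example worked in \cite{Lym23}. Embed $F_3$ in the free product of four groups $\langle a_0\rangle,\dots,\langle a_3\rangle$ of order two by $x_i=a_0a_i$, and extend the automorphism by fixing $a_0$. The relations of the mapping torus say that $t$ commutes with $a_0$ and $a_1$, that $x_1t$ commutes with $a_2$, and that $x_2t$ commutes with $a_3$. So the mapping torus is
\[
\Bigl(\bigl(\langle a_0,a_1\rangle\times\langle t\rangle\bigr)*_{\langle x_1t\rangle}\bigl(\langle a_2\rangle\times\langle x_1t\rangle\bigr)\Bigr)*_{\langle x_2t\rangle}\bigl(\langle a_3\rangle\times\langle x_2t\rangle\bigr).
\]
The three pieces act on a plane, a line and a line, and Theorem~\ref{gluing} applies twice.

\section{Proof of the Main Theorem}\label{proof}

Let $W$ and $\Phi$ be as in Theorem~\ref{main}. A \emph{splitting} is a simplicial tree $T$ with an action of $W$ such that
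\begin{itemize}
\item $W$ acts freely on the set of unoriented edges, with finitely many orbits;
\item each $A_i$ fixes a vertex, but $W$ does not.
\end{itemize}
A map $f$ between splittings is \emph{$\Phi$-equivariant} if $f(wx)=\Phi(w)f(x)$ for all $w\in W$ and all points $x$. The hypothesis on growth is used to prove the following lemma.

\begin{lem}\label{key}
If $n\ge2$, there is a splitting $T$ with a $\Phi$-equivariant simplicial automorphism $f$ that permutes the $W$-orbits of edges transitively.
\end{lem}

We prove Lemma~\ref{key} in Section~\ref{folding}. First we describe the vertex stabilizers $W_v$ of a splitting. Recall that if a group acts on a tree without inversions and is generated by vertex stabilizers, then the quotient graph is a tree \cite[\S I.5.4]{Ser80}.

\begin{lem}\label{vertices}
Let $T$ be a splitting. Then $T/W$ is a finite tree, and at most $n$ of its vertices have nontrivial groups. Each $W_v$ is a free factor of $W$, and $W_v=B_1*\dots*B_m$ with $0\le m<n$, where the $B_j$ represent the $W_v$-conjugacy classes of those conjugates of the $A_i$ that fix $v$.
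\end{lem}

\begin{proof}
The $A_i$ generate $W$, so $T/W$ is a tree and $W$ is the free product of its vertex groups. A nontrivial element fixes at most one vertex. So if $v_i$ is the vertex fixed by $A_i$, then $W_v\cap gA_ig^{-1}$ is all of $gA_ig^{-1}$ when $gv_i=v$, and is trivial otherwise. The elements $g$ with $gv_i=v$, if there are any, form one coset of $W_v$.

By the Kurosh subgroup theorem \cite[\S I.5.5]{Ser80}, $W_v$ is therefore the free product of a free group $F$ and one conjugate of $A_i$ for each $i$ with $v_i\in Wv$. The projection $W\to W_v\to F$ kills every $A_i$, so $F=1$. Hence only the orbits $Wv_i$ have nontrivial stabilizers. These orbits are not all equal, since otherwise $W$ would be a vertex group. Thus $m<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $G=W\rtimes\langle t\rangle$, with $twt^{-1}=\Phi(w)$, and induct on $n\ge0$. If $n\le1$, then $W$ is finite or infinite cyclic. In the first case $G$ acts on $\R$ through $G/W=\Z$. In the second, $G$ is the fundamental group of a flat torus or Klein bottle.

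Let $n\ge2$ and take $(T,f)$ from Lemma~\ref{key}. Letting $t$ act as $f$ gives an action of $G$ on $T$ with one orbit of edges. If this action has inversions, subdivide every edge at its midpoint; there is still one orbit of edges. The automorphism induced by $f$ on the finite tree $T/W$ fixes a point, so some element $wt$ with $w\in W$ fixes a vertex of $T$. As $G$ is generated by $wt$ and the $A_i$, the quotient $T/G$ is a tree. Therefore
\[
G=G_{v_1}*_{G_e}G_{v_2},
\]
where $e$ is an edge of $T$ and $v_1,v_2$ are its endpoints.

There are finitely many $W$-orbits of edges and vertices, so every stabilizer has nontrivial image in $G/W=\Z$. It follows that $G_e\cong\Z$, and that for each vertex $v$ we have $G_v=W_v\rtimes\langle s\rangle$ for some $s\in Wt^r$ with $r\ge1$.

Write $W_v=B_1*\dots*B_m$ as in Lemma~\ref{vertices}. Conjugation by $s$ preserves the set of conjugates of the $A_i$ that fix $v$, so it permutes the $W_v$-conjugacy classes of the $B_j$. It is also polynomially growing on $W_v$. Indeed, $s^kgs^{-k}$ is conjugate in $W$ to $\Phi^{rk}(g)$, and applying a retraction $W\to W_v$ shows that its conjugacy length in $W_v$ is at most a constant times $\|\Phi^{rk}(g)\|$. Since $m<n$, the inductive hypothesis applies to $G_{v_1}$ and $G_{v_2}$. Theorem~\ref{gluing} finishes the proof.
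\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric} and Corollary~\ref{palindromic}]
Theorem~\ref{symmetric} is the case $A_i=\langle x_i\rangle$.

For the corollary, let $W=F_n\rtimes\langle a\rangle$, where $a^2=1$ and $ax_ia=x_i^{-1}$. This is the free product of the groups $\langle a\rangle,\langle ax_1\rangle,\dots,\langle ax_n\rangle$ of order two. Conjugation by $a$ inverts every palindrome, so it commutes with a palindromic automorphism $\Phi$. Thus $\Phi$ extends to $W$ by $\Phi(a)=a$. The extension is polynomially growing: an element of $W$ either lies in $F_n$, has order two, or has infinite order and square in $F_n$, and in the last case the cyclically reduced length of its square in the free product $W$ is twice its own. Theorem~\ref{main} applies to $W\rtimes_\Phi\Z$, which contains $F_n\rtimes_\Phi\Z$ with index two.
\end{proof}

\subsection{Finding the Splitting}\label{folding}

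We now prove Lemma~\ref{key}, so assume $n\ge2$. The moves below are those of \cite[\S1]{BH92}. We minimize over all splittings at once. This lets us collapse any invariant subforest, so we need neither an irreducibility hypothesis on $\Phi$ nor a filtration by strata.

Write $\rho(M)$ for the spectral radius of a nonnegative square matrix $M$. We use these standard parts of Perron--Frobenius theory \cite{Sen81}.
\begin{itemize}
\item[(P1)] If $uM\le\mu u$ for some positive row vector $u$, then $\rho(M)\le\mu$.
\item[(P2)] A principal submatrix of $M$ has spectral radius at most $\rho(M)$. The inequality is strict if the submatrix is proper and $M$ is irreducible.
\item[(P3)] If $M$ is irreducible, then $\rho(M)$ has positive left and right eigenvectors. Hence every row sum of $M^k$ is at least $c\rho(M)^k$, for some $c>0$. If $M$ is also nonzero and integral, then $\rho(M)\ge1$, with equality only for the matrix of a cyclic permutation.
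\end{itemize}

All maps between splittings will be equivariant or $\Phi$-equivariant. They send vertices to vertices, and each edge to a vertex or along an edge path, which may backtrack. We parametrize paths without pauses and never tighten them. The \emph{matrix} of a map is indexed by orbits of edges: its $(a,b)$ entry counts the edges in the image path of $a$ that lie in the orbit of $b$. If $p$ and $h$ have matrices $P$ and $H$, then $h\circ p$ has matrix $PH$.

A \emph{model} is a splitting $T$ with a $\Phi$-equivariant map $f\colon T\to T$, and its \emph{radius} is the spectral radius of its matrix. Models exist: in a Bass--Serre tree of $A_1*\dots*A_n$, send the vertex with stabilizer $A_i$ to the vertex fixed by $\Phi(A_i)$, and extend $\Phi$-equivariantly, sending edges to geodesics. The matrix of a model is nonzero, since otherwise $f$ would be constant and $W$ would fix its value. So a model with irreducible matrix collapses no edge.

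\begin{lem}\label{minimum}
There is a least radius $\lambda$ among all models, and it is attained by a model with irreducible matrix.
\end{lem}

\begin{proof}
Let $R$ be the radius of some model. Among the models of radius at most $R$, choose $(T,f)$ with the fewest orbits of edges, and let $M$ be its matrix.

\emph{(a) $T$ has no proper invariant subtree.} Otherwise restrict $f$ to that subtree and compose with the retraction onto it. This gives a model whose matrix is a proper principal submatrix of $M$, contrary to (P2) and our choice.

\emph{(b) $M$ is irreducible.} Otherwise there is a nonempty proper set of edge orbits whose image paths cross only edges of that set. Collapse each component of their union to a point. By (a), $W$ fixes no vertex of the resulting tree. The map $f$ descends to it, and again we have a model whose matrix is a proper principal submatrix of $M$.

\emph{(c) No vertex with trivial stabilizer has valence two.} Suppose $x$ is such a vertex, with edges $e$ and $e'$. They lie in different orbits, since $T/W$ has no loops. Let $u$ be a positive left eigenvector for $\rho(M)$, and name the edges so that $u_e\le u_{e'}$. Erase the orbit of $x$ from the vertex set. Compose $f$ with the equivariant map that collapses $e'$ to its other endpoint and stretches $e$ over the new edge $e\cup e'$. The matrix $M'$ of this model is obtained from $M$ by adding row $e'$ to row $e$, and then deleting row and column $e'$. For $b\ne e'$,
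\[
\sum_{a\ne e'}u_aM'_{ab}=\sum_{a\ne e'}u_aM_{ab}+u_eM_{e'b}\le\rho(M)u_b .
\]
By (P1), $\rho(M')\le\rho(M)$, contrary to our choice.

By (a), (c) and Lemma~\ref{vertices}, the tree $T/W$ has at most $n$ vertices of valence at most two. So it has fewer than $2n$ edges. By (b), each positive entry $M_{ab}$ lies on a cycle of some length $l<2n$, which gives $M_{ab}\le(M^l)_{aa}\le R^{l}\le R^{2n}$.

Fix a model, of radius $R_0$. We have shown that any model of radius at most $R_0$ can be replaced, without increasing its radius, by one whose matrix lies in a fixed finite set of irreducible matrices. The lemma follows.
\end{proof}

Call a model \emph{optimal} if its matrix is irreducible and its radius is $\lambda$.

\begin{lem}\label{reduced}
Suppose $\lambda>1$. In an optimal model, the path $f^k(e)$ is reduced for every edge $e$ and every $k\ge1$.
\end{lem}

\begin{proof}
We begin with two observations about an optimal model $(T,f)$.

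First, $T$ has no leaf. If it did, removing the orbit of the leaf's edge as in (a) would give a model of radius less than $\lambda$, by (P2).

Second, suppose $f=h\circ p$, where $p\colon T\to T'$ is an equivariant surjection onto a splitting and $h\colon T'\to T$ collapses no edge. Then $(T',p\circ h)$ is optimal. Indeed, its matrix $HP$ has the same spectral radius as $M=PH$. It is irreducible because $(HP)^{k+1}=HM^kP$, where $H$ has no zero row and $P$ has no zero column. In particular, taking $p$ to be the identity, we may \emph{subdivide} $T$ by adding all $f$-preimages of vertices to the vertex set. This keeps the model optimal and does not change the map $f$.

Now suppose the lemma fails. Then, in some optimal model $(T,f)$, some iterate $f^j$ identifies the two directions at a point $x$ of valence two. Choose the model and the point so that $j\ge1$ is least. The two directions at $x$ are then carried by $f^{j-1}$ to distinct directions at $y=f^{j-1}(x)$, and these are identified by $f$.

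After $j$ subdivisions, $x$ and $y$ are vertices. Since $\lambda>1$, (P3) shows that enough further subdivisions cut each of the present edges into at least two pieces. Perform them, and let $d$ and $d'$ be the edges now leaving $y$ in our two directions. Their other endpoints are new vertices, so they are not in $Wx$. The map $f$ sends $d$ and $d'$ homeomorphically onto the same edge of the previous subdivision. Since $W$ acts freely on such edges, $d$ and $d'$ lie in different orbits.

Let $p\colon T\to T'$ be the fold that identifies $wd$ with $wd'$, compatibly with $f$, for every $w\in W$. Thus $f=h\circ p$ for a $\Phi$-equivariant map $h$ that collapses no edge. The graph $T'$ is a tree, because folding one pair of adjacent edges at a time preserves trees, and a circuit in $T'$ would appear after finitely many such folds. The action on its edges is free, because two distinct free orbits were identified. Each $A_i$ fixes a vertex of $T'$, and $W$ does not, since $h$ would send that vertex to a vertex fixed by $W$. So $T'$ is a splitting, and by the second observation $(T',f')$ is optimal, where $f'=p\circ h$.

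The fold identifies $x$ with no other vertex. It cannot identify the two edges at $x$, since $p(x)$ would then be a leaf. So $p(x)$ has valence two, and its directions are the images of those at $x$. But
\[
(f')^{j-1}\circ p=p\circ f^{j-1},
\]
and $p(d)=p(d')$, so $(f')^{j-1}$ identifies the two directions at $p(x)$. This is absurd if $j=1$, and contradicts the choice of $j$ if $j>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $(T,f)$ be optimal, and suppose $\lambda>1$. By (P3), the path $f^k(e)$ has length at least $c\lambda^k$ for every edge $e$. So some such path crosses an oriented edge $a$ and later a translate $wa$, with $w\in W$. Let $\gamma$ be the subpath from the start of $a$ to the start of $wa$, and consider the infinite path
\[
\gamma\cdot w\gamma\cdot w^2\gamma\cdots.
\]
Any two consecutive edges in it form a translate of a subpath of $f^k(e)$. By Lemma~\ref{reduced}, its image under every $f^m$ is therefore reduced. Hence the translation length of $\Phi^m(w)$ in $T$ equals the length of $f^m(\gamma)$, which is at least $c\lambda^m$. But the translation length of any $g\in W$ is at most a fixed multiple of $\|g\|$. This contradicts polynomial growth.

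So $\lambda=1$, and by (P3) the map $f$ sends edges to edges and permutes their orbits cyclically. Since $W$ acts freely on edges and $\Phi$ is bijective, $f$ is a bijection on edges. It is therefore surjective and locally injective, and so it is an automorphism of the tree $T$.
\end{proof}

\end{document}
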